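# A direct proof of local rigidity for the weighted $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** C.-L. Lin and Y.-H. Lin proved that a weight close to $1$ in the weighted $p$-Laplace equation equals $1$ if the derivative of its Dirichlet-to-Neumann map at one affine boundary value agrees with that of the unit weight. Their proof passes through rigidity of the Euclidean metric in the anisotropic Calderón problem. We give a short self-contained proof that uses no metrics, no diffeomorphisms and no boundary determination. For a suitable pair of exponential solutions, the anisotropic part of the perturbation cancels to first order, and a single scalar unknown remains. The method also proves their theorem for reference weights that are constant in one direction.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, let $1<p<\infty$, and put $J(a)=|a|^{p-2}a$. For a positive weight $\gamma\in C(\overline\Omega)$ and $f\in C^\infty(\partial\Omega)$, let $u_f\in W^{1,p}(\Omega)$ be the unique weak solution of
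$$\operatorname{div}\big(\gamma J(\nabla u_f)\big)=0,\qquad u_f|_{\partial\Omega}=f .$$
The Dirichlet-to-Neumann (DN) map is defined by
$$\langle\Lambda_\gamma(f),\phi|_{\partial\Omega}\rangle=\int_\Omega\gamma J(\nabla u_f)\cdot\nabla\phi\,dx,\qquad \phi\in C^\infty(\overline\Omega).$$
Fix a unit vector $\zeta$, put $f_0=(\zeta\cdot x)|_{\partial\Omega}$, and write
$$\Lambda_\gamma'h=\frac{d}{dt}\Big|_{t=0}\Lambda_\gamma(f_0+th),\qquad h\in C^\infty(\partial\Omega).$$
This derivative exists for the weights considered below (see §2.1).

**Theorem A.** *Let $n\ge2$ and let $s>n/2+1$ be real. There is $\varepsilon=\varepsilon(\Omega,p,s,\zeta)>0$ such that $\|\gamma-1\|_{H^s(\Omega)}<\varepsilon$ and $\Lambda'_\gamma=\Lambda'_1$ imply $\gamma=1$.*

**Theorem B.** *Let $n\ge3$ and $p\neq2$, and let $s>n/2+1$ be real. Let $\gamma_0\in C^\infty(\overline\Omega)$ be positive, with $\zeta\cdot\nabla\gamma_0=0$ in $\Omega$. There is $\varepsilon=\varepsilon(\Omega,p,s,\zeta,\gamma_0)>0$ such that $\|\gamma-\gamma_0\|_{H^s(\Omega)}<\varepsilon$ and $\Lambda'_\gamma=\Lambda'_{\gamma_0}$ imply $\gamma=\gamma_0$.*

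The main theorem of Lin and Lin [LL, Theorem 1.1] assumes that $\gamma-1$ is small in $C^{k,\alpha}(\overline\Omega)$, where $k+\alpha>n/2+1$. It follows from Theorem A by choosing $n/2+1<s<k+\alpha$, since $C^{k,\alpha}(\overline\Omega)$ then embeds continuously in $H^s(\Omega)$. Their Corollary 1.2 and Theorem 1.3 are special cases of Theorems A and B. Unlike [LL], we do not need $\gamma$ to be smooth or $s$ to be an integer.

### Previous work

Salo and Zhong [SZ] showed that $\Lambda_\gamma$ determines $\gamma$ on the boundary. Guo, Kar and Salo [GKS] proved uniqueness results for pointwise ordered weights. Cârstea and Feizmohammadi [CF] linearized at a solution without critical points. They proved uniqueness in the plane, and in higher dimensions under analyticity or directional assumptions on both weights. The recent preprint [P] also studies smooth positive weights and credits the local rigidity results above to [LL]. I have seen only excerpts of [P] and make no comparison with its proofs.

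The proof in [LL] rests on the metric rigidity theorems of Muñoz-Thon and Stefanov [MS] and of Y.-H. Lin [L]. Including the proof of metric rigidity, the argument for the unit weight has seven steps.

1. Linearize, obtaining an anisotropic conductivity.
2. Convert it to a metric, and compare the two kinds of DN map through their principal symbols.
3. Construct global harmonic coordinates and estimate the metric in them.
4. Use the Lee–Uhlmann determination of the full boundary jet [LU] to extend the perturbation smoothly by zero.
5. Prove a quadratic Fourier estimate by a Carleman inequality, and combine it with a frequency cutoff.
6. Recover every entry of the tensor from the gauge condition and several families of exponentials.
7. Show that the resulting diffeomorphism is the identity.

For nonconstant $\gamma_0$, [MS] constructs the gauge from a harmonic embedding in a higher-dimensional space. It then uses compactness and identifies the kernel of the linearized anisotropic problem.

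### What is new

We remove steps 2, 3, 4, 6 and 7, as well as the harmonic embedding and the description of the anisotropic kernel. Two observations make this possible.

* The whole perturbation is controlled in $L^2$ by the scalar $\mu=(\gamma/\gamma_0)|\nabla u_{f_0}|^{p-2}-1$. Calderón's exponentials [C] for the frequency $\xi$, when chosen *in the plane spanned by $\zeta$ and $\xi$*, see only $\mu$ to first order (§2.3). Hence no gauge has to be fixed or removed.
* Pairing the zero extension of $\mu$ with a Sobolev extension of $\mu$ justifies the frequency cutoff without any information at the boundary (§2.2).

Steps 1 and 5 remain, and we prove both in full. Step 1 is due to [CF]. The idea of step 5 is due to [MS] and [L], and we prove the Carleman inequality with Hähner's shifted lattice [H]. The use of compactness for Theorem B follows [MS].

Sections 2 and 3 prove Theorem A from textbook facts. Section 4 proves Theorem B, using also the classical solutions of Sylvester and Uhlmann [SU].

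### Conventions

Rotate so that $\zeta=e_1$. Write $\xi'=\xi-\xi_1e_1$, $\nabla'=\nabla-e_1\partial_1$, and
$$B=DJ(e_1)=\operatorname{diag}(p-1,1,\dots,1).$$
The dot product on $\mathbb C^n$ is bilinear. Integrals in $x$ are over $\Omega$, the norm $\|\cdot\|$ is that of $L^2(\Omega)$, and $\widehat g(\xi)=\int_\Omega e^{-i\xi\cdot x}g\,dx$. Positive constants $C,c$ depend only on $\Omega,p,s,\zeta,\gamma_0$. The number $\varepsilon$ is small in terms of these data.

We use the following standard facts (see [T]).

* $H^s(\Omega)$ is a Banach algebra.
* There is an extension operator $E$ that is bounded both from $L^2(\Omega)$ to $L^2(\mathbb R^n)$ and from $H^s(\Omega)$ to $H^s(\mathbb R^n)$.
* The operator $\operatorname{div}(\gamma_0B\nabla\,\cdot\,):H^{s+1}\cap H^1_0\to H^{s-1}$ is an isomorphism.
* Since $s-1>n/2$, Sobolev embedding and interpolation give
$$\|g\|_{L^\infty}\le C\|g\|_{H^{s-1}}\le C\|g\|^{1/s}\|g\|_{H^s}^{1-1/s}.\tag{1}$$

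## 2. Reduction to one scalar function

This section serves both theorems, with $\gamma_0=1$ for Theorem A. We assume $\|\gamma-\gamma_0\|_{H^s}<\varepsilon$ and $\Lambda'_\gamma=\Lambda'_{\gamma_0}$.

### 2.1. Linearization

Since $J$ is analytic near $e_1$ and $H^s$ is a Banach algebra, the map
$$(\gamma,h,w)\mapsto\operatorname{div}\big(\gamma J(e_1+\nabla h+\nabla w)\big)\in H^{s-1}$$
is smooth near $(\gamma_0,0,0)$ in $H^s\times H^{s+1}\times(H^{s+1}\cap H_0^1)$. It vanishes at that point because $\partial_1\gamma_0=0$. Its $w$-derivative there is the isomorphism $\operatorname{div}(\gamma_0B\nabla\,\cdot\,)$. By the implicit function theorem and uniqueness of weak solutions, the solution with boundary value $f_0+h|_{\partial\Omega}$ depends smoothly on $(\gamma,h)$ in $H^{s+1}$.

Let $u=x_1+w$ be the solution for $h=0$. Differentiating the equation and the definition of $\Lambda_\gamma$ in $h$ shows that $\Lambda'_\gamma$ is the DN map of the linear equation with coefficient matrix $\gamma DJ(\nabla u)$. For the weight $\gamma_0$, this matrix is $\gamma_0B$.

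Define a function $\mu$ and a symmetric matrix field $H$ by
$$\gamma|\nabla u|^{p-2}=\gamma_0(1+\mu),\qquad \gamma DJ(\nabla u)=\gamma_0(B+H).$$
Smooth dependence on $\gamma$ gives
$$\|\mu\|_{H^s}+\|\nabla w\|_{H^s}\le C\varepsilon .\tag{2}$$
We have
$$B+H=(1+\mu)\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big),\qquad \frac{\nabla u}{|\nabla u|}=e_1+\nabla'w+O(|\nabla w|^2).$$
Therefore, pointwise,
$$H=\mu B+(p-2)(e_1\otimes\nabla'w+\nabla'w\otimes e_1)+O(\mu^2+|\nabla w|^2).\tag{3}$$

The equation for $u$ reads $\operatorname{div}(\gamma_0(1+\mu)\nabla u)=0$. Subtracting $\operatorname{div}(\gamma_0e_1)=0$ gives
$$\int\gamma_0\big((1+\mu)\nabla w+\mu e_1\big)\cdot\nabla\phi\,dx=0,\qquad\phi\in H_0^1(\Omega).\tag{4}$$
Put $m=\|\mu\|$. Taking $\phi=w$ in (4), and then using (3), we obtain
$$\|\nabla w\|+\|H\|\le Cm.\tag{5}$$
If $m=0$, then $w=0$ and $\gamma=\gamma_0$. **From now on we assume $m>0$ and seek a contradiction.**

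### 2.2. The frequency cutoff

Define $R$ by
$$R^sm=\sqrt\varepsilon .$$
Then $R\ge1$, because $m\le C\varepsilon$. By (1), (2), (3) and (5),
$$R\|H\|_{L^\infty}\le CRm^{1/s}\varepsilon^{1-1/s}\le C\sqrt\varepsilon.\tag{6}$$

Let $\mathcal F$ be the Fourier transform on $\mathbb R^n$. Apply Plancherel's theorem to $E\mu$ and the zero extension of $\mu$, and split the integral at $|\xi|=R$. Since $\|E\mu\|_{L^2}\le Cm$ and $\|E\mu\|_{H^s}\le C\varepsilon$,
$$(2\pi)^nm^2=\int_{\mathbb R^n}\widehat\mu\;\overline{\mathcal FE\mu}\,d\xi\le Cm\|\widehat\mu\|_{L^2(|\xi|\le R)}+CmR^{-s}\varepsilon .$$
The last term equals $C\sqrt\varepsilon\,m^2$ and can be absorbed. Thus
$$m\le C\|\widehat\mu\|_{L^2(|\xi|\le R)}.\tag{7}$$

### 2.3. Exponentials that see only $\mu$

Call $\rho\in\mathbb C^n$ *null* if $B\rho\cdot\rho=0$. In that case $\operatorname{div}(B\nabla e^{\rho\cdot x})=0$, and $|\operatorname{Re}\rho|$ is comparable to $|\rho|$.

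Given $\xi\in\mathbb R^n\setminus\{0\}$, write $\xi=\xi_1e_1+|\xi'|\omega$ with a unit vector $\omega\perp e_1$. Set
$$\nu=e_1+i\sqrt{p-1}\,\omega,\qquad \lambda=\frac12\Big(\xi_1-\frac{i|\xi'|}{\sqrt{p-1}}\Big),\qquad \rho=-i\lambda\nu,\qquad\tilde\rho=-i\bar\lambda\bar\nu .\tag{8}$$
Then $\rho$ and $\tilde\rho$ are null, their lengths are comparable to $|\xi|$, and $\rho+\tilde\rho=-i\xi$. Because $H$ is symmetric,
$$H\rho\cdot\tilde\rho=-|\lambda|^2H\nu\cdot\bar\nu=-|\lambda|^2\big(He_1\cdot e_1+(p-1)H\omega\cdot\omega\big).$$
The middle term of (3) contributes to neither $He_1\cdot e_1$ nor $H\omega\cdot\omega$, since $\nabla'w$ and $\omega$ are both orthogonal to $e_1$. Hence
$$H\rho\cdot\tilde\rho=-|\lambda|^2\big(2(p-1)\mu+O(\mu^2+|\nabla w|^2)\big).$$
Multiply by $e^{-i\xi\cdot x}$, integrate, and use (5). For the pair (8) this gives
$$|\widehat\mu(\xi)|\le C|\xi|^{-2}\,|\widehat H(\xi)\rho\cdot\tilde\rho|+Cm^2.\tag{9}$$

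### 2.4. The boundary data

Let $v\in H^1(\Omega)$ be a complex solution of $\operatorname{div}(\gamma_0B\nabla v)=0$. Let $z\in H_0^1(\Omega)$ be the unique function such that $\operatorname{div}(\gamma_0(B+H)\nabla(v+z))=0$. The equality $\Lambda_\gamma'=\Lambda'_{\gamma_0}$ extends to complex $H^{1/2}$ data by linearity and density. It says that $v$ and $v+z$ have the same boundary flux, that is,
$$\int\gamma_0\big(B\nabla z+H\nabla(v+z)\big)\cdot\nabla\phi\,dx=0\qquad\text{for all }\phi\in H^1(\Omega).\tag{10}$$
Take $\phi=\tilde v$, another solution of $\operatorname{div}(\gamma_0B\nabla\tilde v)=0$. The first term integrates to zero because $z\in H^1_0$. Thus
$$\int\gamma_0H\nabla v\cdot\nabla\tilde v\,dx=-\int\gamma_0H\nabla z\cdot\nabla\tilde v\,dx.\tag{11}$$

## 3. Proof of Theorem A

For $\eta\in\mathbb R^n\setminus\{0\}$, write $\|g\|_\eta=\|e^{-\eta\cdot x}g\|$. We need the following standard Carleman inequality. The term $q$ is used only in Section 4.

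**Lemma.** *Let $z\in H_0^1(\Omega)$, $F\in L^2(\Omega)^n$ and $q\in L^2(\Omega)$ satisfy*
$$\int\big((B\nabla z+F)\cdot\nabla\phi+q\phi\big)\,dx=0\qquad\text{for all }\phi\in C^\infty(\overline\Omega).$$
*Then, for every $\eta\neq0$,*
$$|\eta|\,\|z\|_\eta\le\|\nabla z\|_\eta\le C(1+|\eta|)\big(\|F\|_\eta+|\eta|^{-1}\|q\|_\eta\big).$$

*Proof.* Enclose $\Omega$ in a cube of side $\ell=\operatorname{diam}\Omega$ whose first edge is parallel to $B\eta$. In orthonormal coordinates along the edges, let $k$ range over $\frac{2\pi}{\ell}\big((\mathbb Z+\frac12)\times\mathbb Z^{n-1}\big)$. The functions $e^{ik\cdot x}$ form an orthogonal basis of $L^2$ of the cube. So, with $\theta=\eta+ik$ and $g_k=\int e^{-\theta\cdot x}g\,dx$, we have $\sum_k|g_k|^2=\ell^n\|g\|_\eta^2$.

Put
$$P=B\theta\cdot\theta=B\eta\cdot\eta-Bk\cdot k+2iB\eta\cdot k.$$
Because of the half-integer shift, the imaginary part gives $|P|\ge c|\eta|$. The real part then gives
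$$|\theta|^2\le C(|P|+|\eta|^2)\le C(1+|\eta|)|P|.$$
Since $z\in H^1_0$, we have $(\nabla z)_k=\theta z_k$. The test function $\phi=e^{-\theta\cdot x}$ therefore yields $Pz_k=q_k-\theta\cdot F_k$. As $|\theta|\ge|\eta|$,
$$|\eta||z_k|\le|(\nabla z)_k|\le\frac{|\theta|^2}{|P|}\big(|F_k|+|\eta|^{-1}|q_k|\big).$$
Take $\ell^2$ norms in $k$. ∎

*Proof of Theorem A.* Let $\gamma_0=1$ and $0<|\xi|\le R$. With the pair (8), take $v=e^{\rho\cdot x}$, $\tilde v=e^{\tilde\rho\cdot x}$ and $\eta=\operatorname{Re}\rho=-\operatorname{Re}\tilde\rho$. By (10), the Lemma applies with $F=H\nabla(v+z)$ and $q=0$. Using (5) and (6), we get
$$\|\nabla z\|_\eta\le CR\,\|H\nabla(v+z)\|_\eta\le CR|\xi|m+C\sqrt\varepsilon\,\|\nabla z\|_\eta .$$
Hence $\|\nabla z\|_\eta\le CR|\xi|m$. The left side of (11) is $\widehat H(\xi)\rho\cdot\tilde\rho$, so the Cauchy–Schwarz inequality gives
$$|\widehat H(\xi)\rho\cdot\tilde\rho|\le|\tilde\rho|\,\|H\|\,\|\nabla z\|_\eta\le CR|\xi|^2m^2 .$$
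By (9), $|\widehat\mu(\xi)|\le CRm^2$ for $0<|\xi|\le R$. Now (7) yields
$$m\le CR^{n/2+1}m^2\le CR^sm^2=C\sqrt\varepsilon\,m .$$
For small $\varepsilon$ this contradicts $m>0$. ∎

## 4. Proof of Theorem B

For nonconstant $\gamma_0$, the preceding argument still controls large frequencies. Bounded frequencies are handled by a weak limit. Put $\beta=\gamma_0^{1/2}$.

We use the following theorem of Sylvester and Uhlmann [SU], transferred to the matrix $B$ by the substitution $x=B^{1/2}y$.

> For each integer $N>n/2$ and every sufficiently large null vector $\rho$, the equation $\operatorname{div}(\gamma_0B\nabla v)=0$ has a solution $v_\rho=\beta^{-1}e^{\rho\cdot x}(1+\psi_\rho)$ in $\Omega$ with $\|\psi_\rho\|_{H^N(\Omega)}\le C_N/|\rho|$.

Fixing $N>3n/2+2$, we obtain
$$\beta\nabla v_\rho=e^{\rho\cdot x}(\rho+r_\rho),\qquad\|r_\rho\|_{C^{n+1}(\overline\Omega)}\le C.\tag{12}$$

### Step 1. The Fourier estimate

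Let $G=|\widehat H|*(1+|\cdot|)^{-n-1}$. By (5) and Young's inequality,
$$\|G\|_{L^2(\mathbb R^n)}+\|G\|_{L^\infty(\mathbb R^n)}\le Cm.$$
Let $\rho,\tilde\rho$ be any null vectors with $\rho+\tilde\rho=-i\xi$, where $\xi\in\mathbb R^n$. Put $\eta=\operatorname{Re}\rho$ and $t=|\eta|$. We claim that there are constants $t_0\ge1$ and $c_0>0$ such that
$$|\widehat H(\xi)\rho\cdot\tilde\rho|\le Ct^3m^2+Ct\,G(\xi)\qquad\text{if }t\ge t_0\text{ and }t\|H\|_{L^\infty}\le c_0.\tag{13}$$

Take $v=v_\rho$ and $\tilde v=v_{\tilde\rho}$ in §2.4. Put $F=H\nabla(v+z)$, $Z=\beta z$ and $V=\beta^{-1}\operatorname{div}(B\nabla\beta)$. Replacing $\phi$ by $\phi/\beta$ in (10) and integrating by parts, using $Z\in H_0^1$, gives
$$\int\big((B\nabla Z+\beta F)\cdot\nabla\phi+(VZ-F\cdot\nabla\beta)\phi\big)\,dx=0 .$$
By the Lemma,
$$t\|Z\|_\eta\le\|\nabla Z\|_\eta\le Ct\|F\|_\eta+C\|Z\|_\eta.$$
For $t_0$ large, the last term can be absorbed. Together with (5) and (12), this gives
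$$\|\nabla z\|_\eta\le Ct\|F\|_\eta\le Ct^2m+Ct\|H\|_{L^\infty}\|\nabla z\|_\eta .$$
For $c_0$ small it follows that $\|\nabla z\|_\eta\le Ct^2m$. The right side of (11) therefore has modulus at most $Ct^3m^2$.

By (12), the left side of (11) equals
$$\widehat H(\xi)\rho\cdot\tilde\rho+\int e^{-i\xi\cdot x}\operatorname{tr}(HK)\,dx,\qquad K=(\rho+r_\rho)\otimes(\tilde\rho+r_{\tilde\rho})-\rho\otimes\tilde\rho .$$
Extend $K$ to $\mathbb R^n$ with support in a fixed ball and with $C^{n+1}$ norm at most $Ct$. Then $|\mathcal FK(k)|\le Ct(1+|k|)^{-n-1}$. By the convolution theorem, the last integral has modulus at most $Ct\,G(\xi)$. This proves (13).

### Step 2. Reduction to bounded frequencies

Let $\tau$ be large and let $\tau\le|\xi|\le R$. By (6), estimate (13) applies to the pair (8), for which $t$ is comparable to $|\xi|$. Then (9) gives $|\widehat\mu(\xi)|\le CRm^2+C\tau^{-1}G(\xi)$, and so
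$$\|\widehat\mu\|_{L^2(\tau\le|\xi|\le R)}\le C(\sqrt\varepsilon+\tau^{-1})\,m,$$
with $C$ independent of $\tau$. Fix $\tau$ large enough, independently of $\gamma$ and $\varepsilon$. For all sufficiently small $\varepsilon$, (7) then improves to
$$m\le C\|\widehat\mu\|_{L^2(|\xi|\le\tau)}.\tag{14}$$

### Step 3. A weak limit

Suppose Theorem B is false. Then there are weights $\gamma_j\ne\gamma_0$ satisfying its hypotheses with $\varepsilon_j\to0$. The corresponding quantities satisfy $0<m_j\to0$ and $\|H_j\|_{L^\infty}\to0$. By (5), along a subsequence,
$$\mu_j/m_j\rightharpoonup\mu_*\ \text{ in }L^2(\Omega),\qquad w_j/m_j\rightharpoonup w_*\ \text{ in }H_0^1(\Omega).$$
The functions $\widehat{\mu_j}/m_j$ are uniformly bounded and converge pointwise to $\widehat{\mu_*}$. Hence (14) and dominated convergence give $\mu_*\neq0$.

The remainder in (3) has $L^1$ norm $O(m_j^2)$. Thus $\widehat{H_j}(\xi)/m_j$ converges, for each $\xi$, to
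$$M(\xi)=\widehat{\mu_*}(\xi)B+i(p-2)\widehat{w_*}(\xi)\,(e_1\otimes\xi'+\xi'\otimes e_1).$$
Divide (13) by $m_j$ and let $j\to\infty$ with $\rho,\tilde\rho$ fixed. For every null pair with $\rho+\tilde\rho=-i\xi$ and $t\ge t_0$, we get
$$|M(\xi)\rho\cdot\tilde\rho|\le Ct.\tag{15}$$

Fix $\xi$ with $\xi_1\ne0$ and $\xi'\ne0$. The hyperplane $(B\xi)^\perp$ has dimension at least two and differs from $e_1^\perp$. It therefore contains real vectors $a,b$ that are orthonormal for the inner product defined by $B$, with $a_1\neq0$. For $T>0$, the two vectors
$$\rho,\ \tilde\rho=-\frac{i\xi}2\pm\Big(\sqrt{T^2+\tfrac14B\xi\cdot\xi}\;a+iTb\Big)$$
are null and have sum $-i\xi$. Divide (15) by $T^2$ and let $T\to\infty$. This gives $M(\xi)\theta\cdot\theta=0$ for $\theta=a+ib$.

Now $B\theta\cdot\theta=0$, and $B\xi\cdot\theta=0$ means that $\xi'\cdot\theta=-(p-1)\xi_1\theta_1$. Hence
$$0=M(\xi)\theta\cdot\theta=-2i(p-1)(p-2)\,\theta_1^2\,\xi_1\,\widehat{w_*}(\xi).$$
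Since $p\ne2$ and $\theta_1\ne0$, the function $\widehat{w_*}$ vanishes almost everywhere. So $w_*=0$.

Finally, for each weight we have $(B+H)\nabla u=(p-1)(1+\mu)\nabla u$, so $u$ solves its own linearized equation. The choice $v=x_1$ in §2.4 therefore has $z=w$, and (10) says that (4) holds for *all* $\phi\in H^1(\Omega)$. Take $\phi=e^{-i\xi\cdot x}$ in (4), divide by $m_j$, and let $j\to\infty$. Since $w_*=0$ and $\|\mu_j\nabla w_j\|_{L^1}\le Cm_j^2$, we obtain
$$\xi_1\,\widehat{\gamma_0\mu_*}(\xi)=0\qquad\text{for all }\xi\in\mathbb R^n.$$
Thus $\mu_*=0$, a contradiction. ∎
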